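\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
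\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Gamma conjecture II in FJRW theory]{Gamma conjecture II for FJRW theory\\ with non-maximal symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove all three parts of Dubrovin's conjecture, in the form of Gamma conjecture II, for a class of Landau--Ginzburg orbifolds $(W,G)$ in any number of variables. The class contains every invertible polynomial with two variables that is not of type $A$ or $D$, with every admissible group. It also contains the Thom--Sebastiani sums of these and of Fermat monomials, with any group containing the grading elements of the summands. We construct a full exceptional collection of equivariant matrix factorizations whose Euler matrix is the Stokes matrix of the FJRW theory and whose Gamma classes form its central connection matrix. For Brieskorn--Pham polynomials with exponents at least $4$ and groups of odd index, this covers every pair that is semisimple at a narrow point.
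\end{abstract}

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{The three parts of Dubrovin's conjecture}
Dubrovin's conjecture \cite{Dub} begins with a qualitative prediction: quantum cohomology is semisimple exactly when the derived category has a full exceptional collection. Its other two parts are quantitative. They say that, for a suitable collection, the Euler matrix is the Stokes matrix of the quantum connection and the Chern characters give the central connection matrix. Galkin, Golyshev and Iritani \cite{GGI} made the last part precise by means of the Gamma class. The resulting statement is known as \emph{Gamma conjecture II}.

A semisimple Dubrovin--Frobenius manifold is recovered from its monodromy data, and the higher genus theory is recovered from the manifold \cite{Giv,Tel}. The quantitative parts therefore say how exceptional objects determine the enumerative invariants.

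\subsection{FJRW theory and matrix factorizations}
Let $W:\C^N\to\C$ be a nondegenerate quasihomogeneous polynomial with weights $q_j=w_j/d$. Let $G_W$ be its group of diagonal symmetries and put $J=(e^{2\pi\ii q_j})_j$. A group $G$ with $J\in G\subset G_W$ is called admissible. Two objects are attached to the pair $(W,G)$: the Fan--Jarvis--Ruan--Witten (FJRW) theory \cite{FJR}, with state space $\cH_{W,G}$, and the category $\mf(W,G)$ of graded $G$-equivariant matrix factorizations. They are related by the Chern character and a \emph{Gamma map} \cite{CIR,SZ},
\[
K_0(\mf(W,G))\xrightarrow{\ \ch\ }\HH_*(\mf(W,G))\xrightarrow{\ \hG\ }\cH_{W,G}.
\]
Gamma maps and asymptotic bases are defined in Section \ref{sec-prelim}. The vectors of an asymptotic basis are the columns of the central connection matrix, and their Gram matrix is the Stokes matrix.

\begin{conjecture}[Gamma conjecture II in FJRW theory]\label{conj}
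If the FJRW theory of $(W,G)$ is semisimple, then $\mf(W,G)$ has a full exceptional collection $(E_i)$ such that the classes $\hG\ch(E_i)$ form an asymptotic basis.
\end{conjecture}

\subsubsection{Maximal groups}
For invertible $W$ and $G=G_W$, the mirror theorem of He, Li, Shen and Webb \cite{HLSW} turns the conjecture into a statement about Lefschetz thimbles of the transposed polynomial. In this setting the Gamma structure was studied by Milanov and Zha \cite{MZ} for simple singularities, and by Otani and Takahashi \cite{OT} for chain polynomials. The equality of Stokes and Euler matrices also follows from homological mirror symmetry, proved for Brieskorn--Pham polynomials in \cite{FU} and for two variables in \cite{HaSm}.

\subsubsection{Non-maximal groups}
For $G\ne G_W$ the state space usually contains broad classes that Saito's theory does not see. Francis, He and Shen \cite{FHS} conjectured that the theory is semisimple for all invertible pairs with two variables. They proved this for simple singularities and for $(x_1^{a_1}+x_2^{a_2},\langle J\rangle)$. He and Li \cite{HL} proved semisimplicity and mirror symmetry for $x_1^{a_1}+x_2^{a_2}$ with any admissible group, in the Polishchuk--Vaintrob version of the theory. Habermann \cite{Hab} constructed tilting objects in two variables. Shen and Zhang \cite{SZ} formulated an analogue of Gamma conjecture I for $(W,\langle J\rangle)$, and proved it for homogeneous Fermat polynomials and mirror simple singularities. It concerns the part of an asymptotic basis that comes from twists of the residue field.

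\subsection{Main result}
Call a polynomial a \emph{block} if it is $x^a$ with $a\ge3$, or one of
\[
x_1^{a_1}+x_2^{a_2},\qquad x_1^{a_1}+x_1x_2^{a_2},\qquad x_1^{a_1}x_2+x_1x_2^{a_2}\qquad(a_1,a_2\ge3)
\]
other than $x_1^3+x_2^3$. The blocks with two variables are exactly the invertible polynomials with two variables that are not of type $A$ or $D$.

\begin{theorem}\label{main}
Let $W=W_1\oplus\dots\oplus W_r$ be a Thom--Sebastiani sum of blocks. Let $G\subset G_W$ be any subgroup containing the grading elements $J_1,\dots,J_r$ of the summands. Then Conjecture \ref{conj} holds for $(W,G)$.

More precisely, the quantum product is semisimple at an explicit narrow point $\tau$, and there is a Gamma map $\hG$ with the following property. For every generic phase $\phi$, the category $\mf(W,G)$ has a full exceptional collection $(E_i)$ such that
\begin{enumerate}
\item the classes $\hG\ch(E_i)$ form the asymptotic basis at $(\tau,\phi)$;
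\item the Stokes matrix at $(\tau,\phi)$ is $\bigl(\chi(E_i,E_j)\bigr)$.
\end{enumerate}
\end{theorem}

For $r=1$ the theorem applies to every admissible group. For $r>1$ the group need not be a product, and neither the theory nor the category need be a tensor product.

We first treat one block with its maximal group, along a line fixed by all the symmetries that matter later. There we identify the whole of Orlov's exceptional collection with a distinguished basis. The method follows Iritani \cite{Iri}, and for the residue fields it is close to \cite{SZ}. The additional work concerns the objects supported on the branches of $\{W=0\}$. We then show that the extra broad classes of a smaller group all lie over one critical point of the mirror. Passing to a subgroup then has the same effect on asymptotic bases as it has on exceptional collections in Elagin's construction \cite{Ela}.

\begin{remark}
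\begin{enumerate}
\item On narrow sectors the Gamma map is given by an explicit formula. A broad sector of $\cH_{W,G}$ is a relative cohomology group, and we fix its identification with Hochschild homology only up to isometry. Assertion (2) does not depend on this identification.
\item We do not settle Conjecture \ref{conj}, or the qualitative conjecture \cite[Conjecture 1.1]{FHS}, for arbitrary pairs. Some condition on $G$ is needed in Theorem \ref{main}, because $(x_1^3+x_2^3+x_3^3,\langle J\rangle)$ has odd classes.
\end{enumerate}
\end{remark}

\subsection{Applications of Theorem \ref{main}}
\subsubsection{Stokes matrices in two variables}
For the minimal group the Stokes matrix has a closed form.

\begin{corollary}\label{cor-stokes}
Let $W$ be a block with two variables, with $\gcd(w_1,w_2)=1$. Put $\nu=d-w_1-w_2$, $\delta=[G_W:\langle J\rangle]$ and $K(T)=(1-T^{w_1})(1-T^{w_2})$. Up to mutation, the Stokes matrix of $(W,\langle J\rangle)$ is $\left(\begin{smallmatrix}C&D\\0&I\end{smallmatrix}\right)$. Here $C_{ij}$, for $0\le i,j<\nu$, is the coefficient of $T^{j-i}$ in $K$. The matrix $D$ has one column for each polynomial below, and the $i$-th entry of that column is the coefficient of $T^{i+w_1+w_2}$:
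\begin{itemize}
\item $T^\nu K(T)/(1-T)$, repeated $\delta$ times;
\item $T^m(1-T^{w_1})$ for $\nu\le m<\nu+w_2$, if $x_1$ divides $W$;
\item $T^m(1-T^{w_2})$ for $\nu\le m<\nu+w_1$, if $x_2$ divides $W$.
\end{itemize}
\end{corollary}

\subsubsection{Brieskorn--Pham polynomials}
For groups of odd index, the hypothesis on $G$ is forced by semisimplicity at a narrow point.

\begin{corollary}\label{cor-bp}
Let $W=\sum_{j=1}^Nx_j^{a_j}$ with all $a_j\ge4$, and let $G$ be admissible of odd index in $G_W$. If the quantum product is semisimple at some narrow point, possibly formal, then Conjecture \ref{conj} holds for $(W,G)$.
\end{corollary}

\section{Asymptotic bases and Gamma maps}\label{sec-prelim}

\subsection{FJRW theory}
Let $\eta$ be the pairing on $\cH_{W,G}=\bigoplus_{g\in G}\cH_g$, let $\cE$ be the Euler field, and put $\mu=\deg_\C-\widehat c_W/2$. For $v\in\C^N$ write $|v|=\sum v_j$ and $\mu(v)=|v|-N/2$. A narrow element of $G$ is $e^{2\pi\ii v}$ for a unique $v\in(0,1)^N$. The standard generator $\one_v$ of its sector has $\mu$-eigenvalue $\mu(v)$, and $\eta(\one_v,\one_{1-v})=1$.

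We use the selection rule, the degree formula, concavity, $G_W$-invariance and deformation invariance \cite[Proposition 2.2.8, Theorem 4.1.8]{FJR}. We also use the following properties.

\subsubsection{Change of group}\label{change}
Let $G\subset G'$ be admissible. If all insertions of a genus-zero invariant belong to both state spaces, then the invariant is the same in the two theories. This comes from the construction in \cite[Section 4]{FJR}: the virtual cycle for a subgroup is obtained by pullback, and genus-zero invariants are divided by the degree of the map to $\overline{\mathcal M}_{0,k}$.

\subsubsection{Twisting}\label{twist}
Let $h$ be a character of $G_W$ with $h(J)=1$, and let it act on $\cH_g$ by the scalar $h(g)$. By the selection rule, this preserves all genus-zero invariants. We call this action \emph{twisting}. It is different from the action of $G_W$ on broad classes.

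\subsubsection{Sums}\label{sums}
The theory of $(W_1\oplus W_2,G_1\times G_2)$ is the tensor product of the two theories \cite[Theorem 4.2.2]{FJR}. By \cite{Kau}, its Frobenius algebra at $\tau_1\otimes1+1\otimes\tau_2$ is the tensor product of the algebras at $\tau_1$ and $\tau_2$. Hence, along this locus, tensor products of flat sections are flat.

\subsection{Asymptotic bases}\label{asymptotic}
Let $\tau$ lie in the span of the classes of degree less than $1$. On this subspace $\star_\tau$ is polynomial in $\tau$. For $\alpha\in\cH_{W,G}$, let $Y_\alpha(\tau,z)$ be the solution of
\[
z\,\partial_\gamma Y=-\gamma\star_\tau Y,\qquad z\,\partial_zY=(z^{-1}\cE\star_\tau-\mu)Y,\qquad Y(0,z)=z^{-\mu}\alpha,
\]
where $\gamma$ runs over the same subspace and $z$ over the universal cover of $\C^*$. Set
\[
[\alpha,\beta)=\eta\bigl(Y_\alpha(\tau,e^{-\pi\ii}z),Y_\beta(\tau,z)\bigr)=\eta(e^{\pi\ii\mu}\alpha,\beta).
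\]

Suppose that $\star_\tau$ is semisimple, with primitive idempotents $e_p$. Write $\cE=\sum u_pe_p$ and $\Psi_p=\pm e_p/\sqrt{\eta(e_p,e_p)}$. The numbers $u_p$ need not be distinct. We recall some standard facts; see \cite[Section 2]{GGI} and \cite{CDG}.

If the ray $u_p+e^{\ii\theta}\R_{>0}$ contains no $u_{p'}$, there is a unique class $A(p,\theta)$ such that
\[
e^{u_p/z}\,Y_{A(p,\theta)}(\tau,z)\longrightarrow\Psi_p\qquad\text{as } z\to0,\quad|\arg z-\theta|\le\pi/2 .
\]
Classes with the same $u_p$ and $\theta$ are orthonormal for $[\cdot,\cdot)$. If $e^{\ii\phi}$ is not parallel to any nonzero $u_p-u_{p'}$, the classes $A(p,\phi)$ form a basis, the \emph{asymptotic basis}. Order it by decreasing $\im(e^{-\ii\phi}u_p)$. Its Gram matrix for $[\cdot,\cdot)$ is then upper unitriangular, and is the \emph{Stokes matrix}.

More generally, take one ray for each distinct value $u_p$. Suppose that the rays are disjoint and that their angles satisfy $\theta_1>\dots>\theta_m>\theta_1-2\pi$. The corresponding classes, in this order, form a \emph{distinguished basis}. Moving the rays until they all have angle $\phi$ transforms it into the asymptotic basis by a sequence of mutations. In each mutation, classes with the same $u_p$ move together.

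\subsection{Matrix factorizations}
Let $\Gamma_W$ be the group of diagonal matrices that rescale $W$, and let $L$ be its character group. The variable $x_j$ has a degree $\vec x_j\in L$. The character group $H$ of $G_W/G$ is a finite subgroup of $L$. The category $\mf(W,G)$ consists of $L/H$-graded matrix factorizations. It is equivalent to the graded singularity category of $\C[x]/(W)$, so finitely generated graded modules define objects. We write $E\{\ell\}$ for the shift of grading that moves degree $0$ to degree $\ell$. The residue field placed in degree $\ell$ is denoted by $k_\ell$. These objects generate the category up to direct summands.

We use the results of Polishchuk and Vaintrob \cite{PV} in the following form.
\begin{itemize}
\item The Hochschild homology is $\bigoplus_{g\in G}\HH_g$, where $\HH_g=(\Jac(W_g)\Omega_g)^G$.
\item An endomorphism $\vartheta$ of a factorization with differential $\mathsf d$ has a boundary-bulk class. Its $g$-component is the supertrace on $\operatorname{Fix}(g)$ of $\prod_j\partial_j\mathsf d\circ g\circ\vartheta$, the product being over the variables fixed by $g$. For an idempotent $\vartheta$, this class is the Chern character of the image.
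\item For a module $M$ and narrow $g$, we have $\ch_g(M)=\bigl(\Hilb_M\cdot\prod_j(1-\vec x_j)\bigr)(g)$. Here the Hilbert series $\Hilb_M$ is regarded as a rational function on the grading torus. The broad components of $\ch(k_\ell)$ vanish.
\item The Euler form $\chi$ is induced by a nondegenerate form that pairs $\HH_{g^{-1}}$ with $\HH_g$. A narrow $g=(g_j)$ contributes
\begin{equation}\label{hrr}
\frac1{|G|}\cdot\frac{\ch_{g^{-1}}(E)\ch_g(E')}{\prod_j(1-g_j)}
\end{equation}
to $\chi(E,E')$.
\end{itemize}

\begin{definition}
A \emph{Gamma map} is an isomorphism $\hG:\HH_*(\mf(W,G))\to\cH_{W,G}$ that preserves sectors, takes $\chi$ to $[\cdot,\cdot)$, and sends the generator of the narrow sector $e^{2\pi\ii v}$ to
\begin{equation}\label{gamma}
|G|^{-1/2}(2\pi)^{-N/2}e^{-\pi\ii\mu(v)}\prod_j\Gamma(1-v_j)\cdot\one_v .
\end{equation}
\end{definition}

Up to normalization, \eqref{gamma} is the formula of \cite{SZ}. The reflection formula for $\Gamma$ shows that it takes the form \eqref{hrr} to $[\cdot,\cdot)$.

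\section{Blocks with the maximal group}\label{sec-max}

In this section $W$ is a block and $G=G_W$. Choose the $w_j$ coprime, and set
\[
\nu=d-\textstyle\sum_jw_j,\qquad\varepsilon=\nu/d=1-|q|.
\]
Every block has $\nu\ge2$. The map $\deg:L\to\Z$ with $\deg\vec x_j=w_j$ is surjective. Its kernel $H_0$ is the character group of $G_W/\langle J\rangle$. It is cyclic of order $\delta=|G_W|/d$, and it is trivial when $N=1$.

\subsection{Periods of the mirror}
Let $E_W=(a_{ij})$ be the exponent matrix and $\Lambda=E_W^{-1}\Z^N$, so that $G_W=\Lambda/\Z^N$. Put
\[
\xi_j=\prod_iy_i^{a_{ij}},\qquad W^T=\sum_j\xi_j,\qquad \xi^v=y^{E_Wv},\qquad\omega_v=\xi^v\bigwedge_i\frac{dy_i}{y_i}\quad(v\in\Lambda).
\]
Thus $\xi^q=y_1\cdots y_N$. The form $\omega_v$ is polynomial exactly when $v$ lies in $\Lambda_+=\{v\in\Lambda:E_Wv>0\}$.

\begin{theorem}[\cite{HLSW}]\label{mirror}
The Dubrovin--Frobenius manifold of $(W,G_W)$ is isomorphic to Saito's manifold of $-W^T$, defined by the standard monomial good basis. The isomorphism sends $y_i$ to $\one_{q+\rho_i}$, where $\rho_i$ is the $i$-th column of $E_W^{-1}$.
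\end{theorem}

The minus sign accounts for the rescaling in \cite{HLSW}. The four-point invariants that determine the theories are $q_i$ in the A-model and $-q_i$ for $W^T$.

Under this isomorphism $\omega_v$ lies in the sector $e^{2\pi\ii v}$. Moreover $\omega_v=\one_v$ for $v\in\Lambda\cap(0,1)^N$. Indeed, the vectors $E_Wv$ for such $v$ fill an interval or a rectangle starting at $(1,\dots,1)$, with the two corners $(a_1,1)$ and $(1,a_2)$ removed in the loop case. So each such $v$ is reached from $q$ by steps $\rho_i$ inside $(0,1)^N$. At each step, concavity gives $\one_v\star_0\one_{q+\rho_i}=\one_{v+\rho_i}$.

Consider the deformation
\[
F_t=-W^T+t\,y_1\cdots y_N,\qquad\deg t=\varepsilon>0.
\]
For degree reasons its primitive form is $\omega_q$. Its flat coordinate $\tau(t)=\sum_{n\ge1}t^n\tau_n$ is read off from the $z^{-1}$-term of $e^{-t\xi^q/z}\omega_q$. The class $\tau_n$ has degree $1-n\varepsilon$ and lies in the sector $J^{n+1}$. Broad classes occur only for $N=2$, in the identity sector, and have degree $\varepsilon$. A broad $\tau_n$ would thus require $d\mid n+1$ and $(n+1)\nu=d$, which is impossible. So $\tau(t)$ is narrow. We have $(\cH_{W,G_W},\star_{\tau(t)})=\Jac(F_t)$, and $\cE$ corresponds to $F_t$.

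From now on $\tau=\tau(1)$ and $F=F_1$. For a class $\alpha$ and $v\in\Lambda_+$, put $\Pi_\alpha(v)=\eta(\alpha,\omega_v)$, where $\omega_v$ is evaluated at $t=0$ and $z=1$. The relations among the $\omega_v$ are $\sum_ja_{ij}(v_j\omega_v+\omega_{v+\mathbf e_j})=0$, where the $\mathbf e_j$ are the coordinate vectors. Hence any function $\Pi$ on $\Lambda$ with
\begin{equation}\label{recursion}
\Pi(v+\mathbf e_j)=-v_j\Pi(v)
\end{equation}
restricts to $\Pi_\alpha$ for a unique $\alpha$. When $N=2$, it is enough to have \eqref{recursion} on $\Lambda_0=\{v\in\Lambda\setminus0:E_Wv\ge0\}$.

The Gauss--Manin connection gives $z\partial_t\,\eta(Y_\alpha,\omega_v)=-\eta(Y_\alpha,\omega_{v+q})$. Taylor expansion in $t$ yields
\begin{equation}\label{period}
\eta\bigl(Y_\alpha(\tau,z),\omega_v\bigr)=z^{\mu(v)}\sum_{n\ge0}\frac{(-z^{-\varepsilon})^n}{n!}\,\Pi_\alpha(v+nq).
\end{equation}
Modulo $z$, the form $\omega_v$ is the function $\xi^{v-q}\in\Jac(F)$. The leading asymptotics of \eqref{period}, for all $v\in\Lambda_+$, therefore determine those of $Y_\alpha$.

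\subsubsection{Critical points}
The function $F$ has a positive critical point $p_+$, at which $\xi_j=q_j\xi^q$. Its critical value $u_+$ is positive. Diagonal symmetries and quasihomogeneity produce from it $\delta$ critical points over each value $u_+e^{-2\pi\ii m/\nu}$, $0\le m<\nu$. For $N=2$ there are also critical points with value zero:
\begin{itemize}
\item the origin, where $\Hess F=-1$;
\item if $x_1\mid W$, the points $(\lambda,0)$ with $\lambda^{a_1-1}=1$, where $\Hess F=-(a_1-1)^2$;
\item if $x_2\mid W$, the analogous $a_2-1$ points on the other axis.
\end{itemize}
In each case the number of points listed is the Milnor number of $W^T$. So they form the whole critical set $P$, they are nondegenerate, and $\star_\tau$ is semisimple.

Twisting by $H_0$ is a diagonal substitution in $y$ that fixes $y_1\cdots y_N$. It therefore acts freely on $P\setminus\{0\}$.

Let $N=2$. Comparison with the Hessian of $W^T$ shows that $\xi^{1-2q}$ has Grothendieck residue $1/|G_W|$ for each of the three types. Since $\eta(\one_q,\one_{1-q})=1$, we get
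\begin{equation}\label{norm}
\eta(e_p,e_p)=|G_W|/\Hess_pF .
\end{equation}
If $x_1\mid W$, we also have $a_1-1=\delta w_2=q_2|G_W|$.

\subsection{Orlov's exceptional collection}
We apply Orlov's theorem \cite{Orl} in its $L$-graded form \cite{BFK}. It gives a semiorthogonal decomposition
\[
\mf(W,G_W)=\bigl\langle\{k_\ell\}_{\deg\ell=0},\ \dots,\ \{k_\ell\}_{\deg\ell=\nu-1},\ D^b(X)\bigr\rangle,
\qquad X=[(\{W=0\}\setminus0)/\Gamma_W].
\]
A sheaf on $X$ is embedded as its module of sections of degree at least $\nu$. The stack $X$ is empty for $N=1$. For $N=2$ it is smooth of dimension zero, and its simple sheaves give these modules:
\begin{itemize}
\item $M_0$, from the free orbit $\{W=0\}\cap(\C^*)^2$, with $\Hilb_{M_0}=\sum_{\deg\ell\ge\nu}\ell$;
\item if $x_1\mid W$, the modules $M_\ell=(\C[x]/x_1)\{\ell\}$ for $\nu\le\deg\ell<\nu+w_2$, with $\Hilb_{M_\ell}=\ell/(1-\vec x_2)$;
\item if $x_2\mid W$, the analogous modules on the other axis.
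\end{itemize}
We obtain a full exceptional collection made of groups of mutually orthogonal objects. Each group is permuted by $H_0$.

For an object $M$ of this collection, define
\begin{equation}\label{phi}
\Phi_M(v)=\frac{(2\pi)^{N/2}}{|G_W|^{1/2}}\cdot\frac{\Hilb_M(e^{-2\pi\ii v})}{\prod_j\Gamma(1-v_j)},\qquad v\in\Lambda+\C q.
\end{equation}
This function is meromorphic on each line parallel to $q$ and satisfies \eqref{recursion}. For $v\in\Lambda\cap(0,1)^N$, its value is the pairing with $\one_v$ of the image of $\ch(M)$ under \eqref{gamma}.

\subsubsection{The residue fields}
\begin{lemma}\label{residue-fields}
Let $\deg\ell=m$ with $0\le m<\nu$. The class defined by $\Phi_{k_\ell}$ is narrow and equals $A(p,-2\pi m/\nu)$ for a critical point $p$ over $u_+e^{-2\pi\ii m/\nu}$. Every critical point with nonzero value arises from exactly one $\ell$.
\end{lemma}

\begin{proof}
The function $\Phi_{k_\ell}$ has no poles and vanishes on $\Z^N\cap\Lambda_+$, so it defines a narrow class $\alpha_\ell$. By \eqref{hrr}, we have $[\alpha_\ell,\alpha_{\ell'})=\chi(k_\ell,k_{\ell'})$.

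Take $\ell=0$ and $z>0$. By Hankel's formula, \eqref{period} is a constant multiple of
\[
z^{-N/2}\int e^{(\xi_1+\dots+\xi_N-\xi^q)/z}\,\xi^v\prod_j\frac{d\xi_j}{\xi_j},
\]
where each $\xi_j$ runs around the negative real axis. Since $|q|<1$, the contours can be opened up to the vertical lines $\xi_j=\xi_j(p_+)(1+\ii\tan\psi_j)$, $|\psi_j|<\pi/2$. On these lines
\[
\re\xi^q=\xi^q(p_+)\,\frac{\cos(\sum_jq_j\psi_j)}{\prod_j(\cos\psi_j)^{q_j}}\ \ge\ \xi^q(p_+),
\]
by concavity of $\log\cos$. Equality holds only at $p_+$. Moreover $\re\xi^q$ grows at least like a positive power of $\|\xi\|$.

Laplace's method now gives the asymptotics $c\,e^{-u_+/z}\xi^{v-q}(p_+)$, with $c\ne0$ independent of $v$. So $e^{u_+/z}Y_{\alpha_0}$ tends to a multiple of $e_{p_+}$. All other critical values have smaller real part. Hence $\alpha_0$ is a multiple of $A(p_+,0)$, and $[\alpha_0,\alpha_0)=1$ fixes the multiple up to the sign of $\Psi_{p_+}$.

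For general $\ell$, the period \eqref{period} of $\alpha_\ell$ at $z$ equals that of $\alpha_0$ at $ze^{2\pi\ii m/\nu}$, multiplied by $\ell(e^{-2\pi\ii v})e^{-2\pi\ii m\mu(v)/\nu}$. This factor is a constant times a character of $\Lambda$. The leading term along $\arg z=-2\pi m/\nu$ is therefore again evaluation at a single point, and the same argument applies. The $\nu\delta$ classes are linearly independent, so they account for all the points.
\end{proof}

\subsubsection{The branches}
\begin{lemma}\label{branches}
Let $N=2$, and let $\theta\in(-2\pi,-2\pi+2\pi/\nu)$ be generic. There is a bijection $M\mapsto p$ from the simple sheaves on $X$ to the critical points with value zero, sending $M_0$ to the origin, such that the narrow part of $A(p,\theta)$ is the image of $\ch(M)$ under \eqref{gamma}.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $M_0$ and $M_\ell$.

\emph{Poles.} The series $\Hilb_{M_0}$ vanishes off the identity component of $\Gamma_W$. At a point $(T^{w_1},T^{w_2})$ of that component it equals $\delta T^\nu/(1-T)$. So the poles of $\Phi_{M_0}$ are the points $\tilde v\in\Z_{\le0}^2$. The poles of $\Phi_{M_\ell}$ are the points with $\tilde v_2\in\Z_{\le0}$ and $\tilde v_1\notin\Z_{>0}$. All these poles are simple.

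None of them lies in $\Lambda_0$. For $M_\ell$, this is because $\tilde v_1+a_2\tilde v_2\in\Z_{\ge0}$ on $\Lambda_0$. So $\Phi_M$ defines a class $\alpha_M$, and this class has the required narrow part.

\emph{A Mellin--Barnes integral.} The period \eqref{period} of $\alpha_M$ equals
\begin{equation}\label{mb}
\frac{z^{\mu(v)}}{2\pi\ii}\int\Gamma(-s)\,z^{-\varepsilon s}\,\Phi_M(v+sq)\,ds .
\end{equation}
The contour runs upward, with $\Z_{\ge0}$ on its right and the poles of $\Phi_M(v+sq)$ on its left. The latter are real and bounded above. Closing the contour to the right recovers the series, because $\varepsilon>0$; see \cite{PK} for such contour shifts.

Up to powers of $|\im s|$, the Gamma factors in \eqref{mb} are $O(e^{-\pi\varepsilon|\im s|/2})$. The Hilbert series is $O(e^{2\pi(\nu-1)\im s/d})$ as $\im s\to+\infty$, and $O(e^{2\pi\nu\im s/d})$ as $\im s\to-\infty$. The integral therefore converges for
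\[
-2\pi-\frac\pi2<\arg z<-2\pi+\frac{2\pi}\nu+\frac\pi2 .
\]
This sector contains the closed half-plane $|\arg z-\theta|\le\pi/2$. In it, moving the contour to the left gives an asymptotic expansion as $z\to0$. A pole $\tilde v=v+sq$ contributes a multiple of $z^\kappa$, where
\[
\kappa=|\tilde v|-1-s,\qquad\text{and}\qquad (n_1,n_2):=E_Wv=E_W\tilde v-(s,s)\in\Z_{>0}^2 .
\]

We shall see that $\kappa\ge0$ always. A flat section that is bounded on the closed half-plane is a combination of the $Y_{A(p,\theta)}$ with $u_p=0$, so it is determined by its limit at $z=0$. We view the limit as a functional on $\Jac(F)$, by means of $\eta$. By \eqref{norm}, the functional $c\cdot\mathrm{ev}_p$ is $\pm\Psi_p$ exactly when
\begin{equation}\label{normalized}
c^2\Hess_pF=|G_W|.
\end{equation}

\emph{The module $M_0$.} Suppose $\tilde v\ne0$, and choose $i$ with $|\tilde v_i|$ maximal. Then $-s\ge1+3|\tilde v_i|$, so $\kappa>0$. If $\tilde v=0$, then $v=n_1q$ and $\kappa=n_1-1$. So the limit vanishes on every monomial except $1$. Its value on $1$ is the residue at $s=-1$ for $v=q$, namely
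\[
c=\frac{2\pi}{|G_W|^{1/2}}\cdot\frac{\delta d}{2\pi\ii}=-\ii|G_W|^{1/2}.
\]
The limit is thus $c\cdot\mathrm{ev}_0$, and \eqref{normalized} holds. Hence $\alpha_{M_0}=A(0,\theta)$.

\emph{The modules $M_\ell$.} Here $n_2=\tilde v_1+a_2\tilde v_2-s$, so
\[
\kappa=n_2-1-(a_2-1)\tilde v_2\ge0 .
\]
Equality means that $\xi^{v-q}=y_1^k$ for some $k\ge0$, that $\tilde v=(k/(a_1-1),0)$, and that $s=\tilde v_1-1$. In the residue, $\Gamma(-s)$ then cancels $\Gamma(1-\tilde v_1)$. So the limit vanishes on multiples of $y_2$, and takes on $y_1^k$ the value
\[
c'\lambda^k,\qquad c'=\frac{-\ii}{q_2|G_W|^{1/2}}=\frac{-\ii|G_W|^{1/2}}{a_1-1},\qquad\lambda=\ell\bigl(e^{-2\pi\ii/(a_1-1)},1\bigr).
\]
The exception is when $k$ is a positive multiple of $a_1-1$. Then there is no pole and the value is $0$.

A broad class supplies the missing values. Define a function on $\Lambda_0$ by
\[
\Pi_\beta(v)=(-1)^{v_1-1}\frac{(v_1-1)!}{(-v_2)!}\quad\text{if }v\in\Z_{>0}\times\Z_{\le0},\qquad\Pi_\beta(v)=0\quad\text{otherwise}.
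\]
It satisfies \eqref{recursion} and is supported on $\Z^2$, so it defines a broad class $\beta$. The series \eqref{period} for $\beta$ is a finite sum of powers $z^\kappa$, with $\kappa\ge0$ given by the same formula for $s=n$. Its constant term is $1$ if $\xi^{v-q}=y_1^k$ with $k$ a positive multiple of $a_1-1$, and is $0$ otherwise.

So the limit for $\alpha_{M_\ell}+c'\beta$ is $c'\cdot\mathrm{ev}_{(\lambda,0)}$, and \eqref{normalized} holds. Hence $\alpha_{M_\ell}+c'\beta=A((\lambda,0),\theta)$. Finally, the allowed $\ell$ represent the characters of $\ker\vec x_2\cong\Z/(a_1-1)$ once each, so every $\lambda$ occurs exactly once.
\end{proof}

\subsection{An equivariant form of the conjecture}
\begin{proposition}\label{block}
There is a Gamma map for $(W,G_W)$ with the following property. For generic $\phi$ there is a full exceptional collection $(E_p)_{p\in P}$ such that, with a suitable choice of signs of the $\Psi_p$:
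\begin{enumerate}
\item $\hG\ch(E_p)=A(p,\phi)$;
\item for $p\ne p'$, we have $\Hom^*(E_p,E_{p'})=0$ unless $\im(e^{-\ii\phi}u_p)>\im(e^{-\ii\phi}u_{p'})$;
\item $E_p\{h\}\cong E_{hp}$ and $h\Psi_p=\Psi_{hp}$ for all $h\in H_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The rays in Lemmas \ref{residue-fields} and \ref{branches} are disjoint, with angles $0>-2\pi/\nu>\dots>\theta>-2\pi$. The corresponding classes form a distinguished basis, ordered in the same way as Orlov's collection. Let $\hG$ send the Chern characters of that collection to this basis.

By the two lemmas, $\hG$ induces \eqref{gamma} on the quotients by the broad subspaces. It is also an isometry. On pairs that involve some $k_\ell$, both forms depend only on narrow parts. On pairs from $D^b(X)$, both Gram matrices are the identity. So $\hG$ preserves the broad subspace, which is a single sector, and also its orthogonal complement. It is therefore a Gamma map.

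Now apply to Orlov's collection the mutations that lead from the distinguished basis to the asymptotic basis. This gives (1) and (2). Each mutation moves an $H_0$-invariant group of orthogonal objects through another such group, so the resulting collection is still permuted by $H_0$. We have $\ch_g(E\{h\})=h(g)\ch_g(E)$, and twisting fixes $\tau(t)$. This gives (3).
\end{proof}

\section{Non-maximal groups}

\subsection{The broad classes of a block}
Let $W$ be a block with two variables. If $g\in G_W$ fixes exactly one variable $x$, then $W_g=x^a$, and $\Jac(W_g)\,dx$ has no $J$-invariants. In the identity sector, the $J$-invariants contain each nontrivial character of $G_W/\langle J\rangle$ exactly once. This is seen on the monomial basis in \cite[Proposition 2.1]{FHS}. Thus
\begin{equation}\label{minimal}
\cH_{W,\langle J\rangle}=(\cH_{W,G_W})^{H_0}\oplus\bigoplus_{1\ne h\in H_0}\C\sigma_h ,
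\end{equation}
where $\sigma_h$ lies in the identity sector, has $G_W$-character $h$, and satisfies $\mu\sigma_h=0$. By \S\ref{change}, the first summand is the algebra of $H_0$-invariant functions on $P$. Let $e_0$ be the idempotent of the origin.

\begin{lemma}\label{origin}
We have $e_0\star_\tau\sigma_h=\sigma_h$. After rescaling the $\sigma_h$, and with $\sigma_1:=e_0$, we have $\sigma_h\star_\tau\sigma_{h'}=\sigma_{hh'}$. For $h\neq1$, the flat section $Y_{\sigma_h}(\tau(t),z)$ is constant.
\end{lemma}

\begin{proof}
The first assertion implies the other two. Indeed, $e_0\star\cH_{W,\langle J\rangle}$ is then an $H_0$-graded Frobenius algebra with one-dimensional pieces. Each $\sigma_h$ is invertible in it, since $\eta$ is nondegenerate. As $H_0$ is cyclic, this algebra is the group algebra. Moreover $\tau'(t)=y_1y_2$ vanishes at the origin, so it annihilates $\sigma_h$.

We now prove the first assertion. By $G_W$-invariance, the line $\C\sigma_h$ is a module over $\Jac(F_t)^{H_0}$. For $t\ne0$ it is supported on one $H_0$-orbit of critical points. The eigenvalue of $\cE$ on this line is a polynomial in $t$. A term $t^n$ requires $n\varepsilon=1$ by the degree formula, and $d\mid n$ by the selection rule. Since $\nu\ge2$, there is no such term. So the orbit has critical value zero. This settles the Brieskorn--Pham case.

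Suppose that $x_1\mid W$ and $w_2\ge2$. The invariant function $y_1^\delta$ has degree $\varepsilon/w_2$, which lies strictly between $0$ and $\deg t$. Its eigenvalue on $\sigma_h$ is a polynomial in $t$ of that degree, hence is zero. This excludes the points $(\lambda,0)$. The same reasoning applies to the other axis.

It remains to treat an axis of weight one. If $w_2=1$, replace the monomial $x_1x_2^{a_2}$ by $x_2^d$. If $w_1=1$ and the monomial $x_1^{a_1}x_2$ occurs, replace it by $x_1^d$. The resulting block $W'$ has the same weights, and the lemma is already proved for it. The point $\tau$ is the same for $W$ and $W'$, because it is computed from the weights by \eqref{recursion}. By deformation invariance, $(W,\langle J\rangle)$ and $(W',\langle J\rangle)$ have isomorphic Frobenius algebras at $\tau$, with the same element $\cE$.

Apply \eqref{norm} to $W'$. Every primitive idempotent $e$ with $\cE\star e=0$ has $\eta(e,1)=-d$ if it lies over the origin, and $\eta(e,1)=-d/w_j^2$ if it is an orbit on an axis. For $W$, on the other hand, $\eta(e_0,1)=-d\delta$. So $e_0$ is a sum of at least $\delta$ primitive idempotents. By \eqref{minimal}, all $\delta-1$ classes $\sigma_h$ must then be supported at the origin.
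\end{proof}

\subsection{The asymptotic basis for a subgroup}
Let $(W,G)$ be as in Theorem \ref{main}. We attach an index $b$ to the data of the block $W_b$, and write $H_b$ for its group $H_0$. The hypothesis on $G$ says that the character group $H$ of $G_W/G$ is a subgroup of $\prod_bH_b$. Put
\[
\tau=\sum_b1\otimes\dots\otimes\tau_b\otimes\dots\otimes1,\qquad P=\prod_bP_b,\qquad u_p=\sum_bu_{p_b}.
\]
Fix a phase $\phi$ that is generic for every block and for the values $u_p$.

For $h\in H$, let $S(h)=\{b:h_b\ne1\}$. The fixed set $P^h$ consists of the points with $p_b=0$ for all $b\in S(h)$. Let $H_p\subset H$ be the stabilizer of $p$. Define
\[
V_h=\bigotimes_{b\in S(h)}\C\sigma_{h_b}\otimes\bigotimes_{b\notin S(h)}\cH_{W_b,G_{W_b}} .
\]
This space has two bases indexed by $p\in P^h$:
\[
\Psi_{h,p}=\bigotimes_{b\in S(h)}(\sigma_{h_b}\star\Psi_0)\otimes\bigotimes_{b\notin S(h)}\Psi_{p_b},\qquad
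A_{h,p}=\bigotimes_{b\in S(h)}(\sigma_{h_b}\star\Psi_0)\otimes\bigotimes_{b\notin S(h)}A(p_b,\phi).
\]
Twisting permutes both bases through its action on $p$.

A $G$-invariant state is invariant under every $J_b$, and its $G_W$-characters lie in $H$. A sector belongs to $G$ exactly when twisting by $H$ is trivial on it. The description of $J_b$-invariant states preceding \eqref{minimal} therefore gives
\[
\cH_{W,G}=\bigoplus_{h\in H}V_h^H .
\]
Let $\pr$ denote the average over twisting by $H$. This is the projection onto the sectors in $G$.

\begin{proposition}\label{a-side}
The algebra $(\cH_{W,G},\star_\tau)$ is semisimple. Its primitive idempotents are indexed by pairs $(p,\rho)$, where $p\in P/H$ and $\rho$ is a character of $H_p$. The corresponding eigenvalue of $\cE$ is $u_p$, and the asymptotic basis consists of the classes
\begin{equation}\label{a-formula}
A_{p,\rho}=\frac{|H|^{1/2}}{|H_p|}\sum_{h\in H_p}\rho(h)^{-1}\pr A_{h,p}.
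\end{equation}
\end{proposition}

\begin{proof}
Fix $h\in H$ and write $S=S(h)$. Consider the product group
\[
G_S=\prod_{b\in S}\langle J_b\rangle\times\prod_{b\notin S}G_{W_b}.
\]
The admissible group $\ker h$ contains both $G$ and $G_S$. The $h$-isotypic part of the state space is $V_h$ for $\ker h$ and for $G_S$, and it is $V_h^H$ for $G$. Apply \S\ref{change} twice, and then \S\ref{sums}. We find that the pairing of $V_{h^{-1}}^H$ with $V_h^H$, and the flat sections on $V_h^H$, are restrictions of tensor products. Proposition \ref{block} and Lemma \ref{origin} then give
\begin{equation}\label{limit}
e^{u_p/z}\,Y_{\pr A_{h,p}}(\tau,z)\longrightarrow\pr\Psi_{h,p}\qquad(z\to0,\ |\arg z-\phi|\le\pi/2).
\end{equation}

Next we compute the product. The summand $V_1^H$ is the algebra of $H$-invariant functions on $P$. Put
\[
\Sigma_h=\bigotimes_{b\in S}\sigma_{h_b}\otimes\bigotimes_{b\notin S}1 .
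\]
For $f\in V_1^H$, the product $\Sigma_h\star f$ can be computed for the group $\ker h$. There, twisting by $\prod_{b\in S}H_b$ acts by algebra automorphisms, and acts trivially on $V_h$. So we may replace $f$ by its average under this group and compute in the product theory of $G_S$. The result is $\bigotimes_{b\in S}\sigma_{h_b}\otimes f|_{P^h}$.

The classes $\Sigma_h$ belong to the state space of $\prod_b\langle J_b\rangle$. By the selection rule, so do their products. By \S\ref{change} and \S\ref{sums}, it follows that
\[
\Sigma_h\star\Sigma_{h'}=\Sigma_{hh'}\star1_{P^h\cap P^{h'}},
\]
where $1_Z$ denotes the indicator function of $Z\subset P$.

The factor of $\cH_{W,G}$ cut out by an orbit $Hp$ is therefore the group algebra of $H_p$, with basis $\Sigma_h\star1_{Hp}$. Its primitive idempotents are
\[
e_{p,\rho}=\frac1{|H_p|}\sum_{h\in H_p}\rho(h)^{-1}\Sigma_h\star1_{Hp},\qquad\eta(e_{p,\rho},e_{p,\rho})=\frac{|H|}{|H_p|^2}\,\eta(e_p,e_p).
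\]
After normalization, $e_{p,\rho}$ is the right side of \eqref{a-formula} with $\Psi_{h,p}$ in place of $A_{h,p}$. The proposition now follows from \eqref{limit}.
\end{proof}

\subsection{The exceptional collection for a subgroup}
Let $E_p=\boxtimes_bE_{p_b}\in\mf(W,G_W)$. By the K\"unneth formula, these objects are exceptional and satisfy (2) and (3) of Proposition \ref{block}. They generate the category, because they generate the residue fields.

Let $\pi:\mf(W,G_W)\to\mf(W,G)$ be the functor that coarsens the grading from $L$ to $L/H$. Then
\begin{equation}\label{orbit}
\Hom^*(\pi E_p,\pi E_{p'})=\bigoplus_{k\in H}\Hom^*(E_p,E_{kp'}).
\end{equation}
In a block with two variables, the object $E_0$ is fixed by the cyclic group $H_b$. Choose isomorphisms $\vartheta_{h_b}:E_0\to E_0\{h_b\}$ that are multiplicative in $h_b$. Their external products $\vartheta_h$ identify $\End^*(\pi E_p)$ with $\C[H_p]$. Let $E_{p,\rho}$ be the image of the idempotent $|H_p|^{-1}\sum_h\rho(h)^{-1}\vartheta_h$.

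\begin{proposition}\label{b-side}
The objects $E_{p,\rho}$, ordered by decreasing $\im(e^{-\ii\phi}u_p)$, form a full exceptional collection in $\mf(W,G)$. If $\rho$ and $\rho'$ agree on $H_p\cap H_{p'}$, then
\begin{equation}\label{homs}
\Hom^*(E_{p,\rho},E_{p',\rho'})\cong\bigoplus_{k\in H/H_pH_{p'}}\Hom^*(E_p,E_{kp'}).
\end{equation}
Otherwise the left side is zero.
\end{proposition}

\begin{proof}
The group $H_p\times H_{p'}$ acts on \eqref{orbit} by $f\mapsto\vartheta_{h'}f\vartheta_h^{-1}$ and permutes the summands. The stabilizer of each summand is the diagonal copy of $H_p\cap H_{p'}$.

This stabilizer acts trivially. Indeed, if $h\in H_p\cap H_{p'}$ and $h_b\ne1$, then $p_b=p'_b=0$. The $b$-th K\"unneth factor is then spanned by some $\vartheta_{k_b}$, which commutes with $\vartheta_{h_b}$.

Taking isotypic parts gives the formula, and exceptionality follows from it. The collection is full because it generates all $\pi E_p$, and hence all residue fields.
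\end{proof}

\subsection{A proof of Theorem \ref{main}}
We compute $\ch(E_{p,\rho})$ by the boundary-bulk formula, which is multiplicative under external products. Let $h_b\ne1$ and $g_b\in G_{W_b}$. The $g_b$-component of the class of $\vartheta_{h_b}$ is invariant under $J_b$, and transforms under $G_{W_b}$ by a nontrivial character. It therefore vanishes unless $g_b=1$. Denote the component at $g_b=1$ by $c_{h_b}$. We obtain
\begin{equation}\label{b-formula}
\ch(E_{p,\rho})=\frac1{|H_p|}\sum_{h\in H_p}\rho(h)^{-1}\pr\Bigl(\bigotimes_{b\in S(h)}c_{h_b}\otimes\bigotimes_{b\notin S(h)}\ch(E_{p_b})\Bigr).
\end{equation}
By Proposition \ref{b-side}, these classes form a basis of Hochschild homology. The case of $(W_b,\langle J_b\rangle)$ shows that each $c_{h_b}$ is nonzero.

Extend the Gamma map $\hG_b$ of Proposition \ref{block} by $c_{h_b}\mapsto\sigma_{h_b}\star\Psi_0$. We may take $E_0$, $\vartheta_{h_b}$ and the sign of $\Psi_0$ to be those transported from $M_0$ by the mutations. Then $c_{h_b}$ does not depend on $\phi$, since free $H_b$-orbits of objects contribute only $G_{W_b}$-invariant classes. Define
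\[
\hG=|H|^{1/2}\bigotimes_b\hG_b\qquad\text{on }\HH_*(\mf(W,G)).
\]
This map preserves sectors. On narrow sectors it is given by \eqref{gamma}, because $|G|=|G_W|/|H|$. Comparing \eqref{a-formula} with \eqref{b-formula}, we find
\[
\hG\ch(E_{p,\rho})=A_{p,\rho}.
\]

It remains to check that $\hG$ is an isometry. The pairing $[A_{h',p},A_{h,p'})$ vanishes unless $h'=h^{-1}$. If $h'=h^{-1}$, it equals $\chi(E_p,E_{p'})$: a block in $S(h)$ contributes $1=\chi(E_0,E_0)$, and Proposition \ref{block} applies to the other blocks. Therefore
\[
[A_{p,\rho},A_{p',\rho'})=\frac1{|H_p||H_{p'}|}\sum_{h\in H_p\cap H_{p'}}\rho(h)\rho'(h)^{-1}\sum_{k\in H}\chi(E_p,E_{kp'}).
\]
By Proposition \ref{b-side}, the right side is $\chi(E_{p,\rho},E_{p',\rho'})$. So $\hG$ is a Gamma map, and both assertions of the theorem hold. \qed

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor-stokes}]
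For $r=1$ and $G=\langle J\rangle$, the mutations in Proposition \ref{block} commute with applying $\pi$ and taking summands. The collection of Theorem \ref{main} is thus a mutation of the one formed by $k_0,\dots,k_{\nu-1}$, the $\delta$ summands of $\pi M_0$, and the modules on the axes.

The polynomial $K$ and the listed polynomials are the products $\Hilb_M\cdot K$ for these modules. Apply \eqref{hrr}, using $K(T^{-1})=T^{-w_1-w_2}K(T)$. This gives $\chi(k_i,k_j)=C_{ij}$, and shows that $\chi(k_i,M)$ is the coefficient of $T^{i+w_1+w_2}$ in $\Hilb_M\cdot K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-bp}]
The narrow classes of $(W,G)$ are its $G_W$-invariant classes. By \S\ref{change} and \cite{HLSW}, at a narrow point they form the subalgebra $\Jac(F)^H$, for an $H$-invariant deformation $F$ of $-W^T$. Here $H$ acts through $\mathrm{SL}_N$. For a formal point we work over an algebraic closure of the field of fractions.

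The restriction of $F$ to $(\C^N)^H$ has a critical point $p$. By invariance, $p$ is also a critical point of $F$. The Hessian is a nonzero $H$-invariant element of the socle of the local Jacobian algebra at $p$. If $\Jac(F)^H$ is reduced, the Hessian is not nilpotent, so $p$ is nondegenerate.

Thus $H$ preserves a nondegenerate quadratic form. Since $|H|$ is odd, the variables on which $H$ acts nontrivially fall into pairs $(y_i,y_{i'})$ with $y_iy_{i'}$ invariant. Group the monomials of $W$ into the corresponding pairs and singletons. These are blocks, and the invariance of $y_iy_{i'}$, or of $y_i$, says that $G$ contains their grading elements. Theorem \ref{main} now applies.
\end{proof}

\end{document}
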